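\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}

\title[Almost factorially many facets from powers of two]
{Almost factorially many facets for $0/1$-polytopes from powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukuda and Ziegler asked how fast $g(n)$, the largest number of facets of a
$0/1$-polytope of dimension $n$, grows. Castillo and Ferroni (2026) proved that
$g(n)\geq (n-\lceil 2\log_2 n\rceil-1)!$ for all $n\geq 10$. We give a shorter
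proof, in which the polytope is defined by one equation and the only arithmetic
needed is binary expansion. Separately, we perturb the construction to show that
$\log g(n)=n\log n-n+O(\log n\log\log n)$, which disproves a conjecture of the
same authors.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in combinatorial optimization amount to maximizing a linear
function over a \emph{$0/1$-polytope}, the convex hull of a subset of
$\{0,1\}^n$. It is therefore natural to ask how many inequalities such a polytope
may require. Fukuda and Ziegler (see the survey \cite{Zie}) raised the problem of
estimating
\[
 g(n)\coloneqq\max\{\text{number of facets of }\cP :
 \cP\subseteq\R^n\text{ a $0/1$-polytope of dimension }n\}.
\]

Kortenkamp, Richter-Gebert, Sarangarajan, and Ziegler \cite{KRSZ} placed $g(n)$
between an exponential and a factorial. Fleiner, Kaibel, and Rote \cite{FKR}
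lowered the upper bound to
\begin{equation}\label{eq:upper}
 g(n)=O\bigl((n-2)!\bigr).
\end{equation}
The first superexponential lower bound, $(cn/\log n)^{n/4}$ for a constant $c>0$,
was obtained by B\'ar\'any and P\'or \cite{BP} from random polytopes. It was raised
to $(cn/\log n)^{n/2}$ by Gatzouras, Giannopoulos, and Markoulakis \cite{GGM}, and
to $(cn)^{n/2}$ by Friedland \cite{Fri}. Castillo and Ferroni then nearly reached
\eqref{eq:upper} with an explicit polytope.

\begin{theorem}[{\cite[Theorem~1.1]{CF}}]\label{thm:main}
If $n\geq 10$, then $g(n)\geq (n-\lceil 2\log_2 n\rceil-1)!$.
\end{theorem}

The purpose of this note is to give a simpler proof. The geometric plan is due to
Castillo and Ferroni. One lifts the vertices of an $m$-cube having $k$ ones to a
height $h_k$, which creates a facet for each permutation. One then writes each
height as a weighted sum of auxiliary $0/1$ coordinates. The facets survive this
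encoding if every weight but the first is both a height and a sum of earlier
weights.

The technical work in \cite{CF} lies in meeting this last condition. There the
heights are the triangular numbers, and the weights are a greedily chosen sequence
of ``super triangular'' numbers. It must be shown that these weights represent all
the heights, and that they grow like $2^j$. The growth estimate takes a nonlinear
recursive inequality, a summation of errors, and a numerical check of twelve terms.
Finally, pyramids are used to reach the prescribed dimension.

We make the choices in the opposite order. We take the weights $1,1,2,4,8,\dots$,
and observe that the heights must be strictly convex but \emph{need not be
increasing}. So they can descend through the weights and then climb through the
squares:
\[
 \dots,\ 16,\ 8,\ 4,\ 2,\ 1,\quad 1,\ 4,\ 9,\ 16,\ 25,\ \dots
\]
This removes the greedy sequence, both propositions about it, and the pyramids. The
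proof is complete at the end of Section~\ref{sec:construction} and uses no outside
result. Two of its ingredients are classical. Inequalities indexed by permutations,
such as ours, come from the theory of submodular functions \cite{Edm,Lov}. Forcing
coefficients to double by means of $1+1+2+\dots+2^{j-1}=2^j$ is a folklore way to
produce large facet coefficients; see \cite{AV} for much stronger constructions.

Section~\ref{sec:asymptotics} is a supplement and plays no role in the proof of
Theorem~\ref{thm:main}. There we show that binary weights can be perturbed in many
ways within a single polytope. With the help of a theorem on random matrices, this
gives $g(n)\geq n!\,e^{-O(\log n\log\log n)}$ and disproves
\cite[Conjecture~5.1]{CF}.

\subsection*{Declaration of AI usage}
The arguments and text of this note were produced by Claude, an AI system, starting
from \cite{CF}.

\section{Preliminaries}

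We write $[m]=\{1,\dots,m\}$, and $|x|$ for the number of ones in a $0/1$ vector
$x$. Logarithms without a subscript are natural. Let $f_0,\dots,f_p$ be the standard
basis of $\R^{p+1}$, and put
\[
 \ell(y)\coloneqq y_0+y_1+2y_2+4y_3+\dots+2^{p-1}y_p .
\]
By binary expansion, $\ell$ takes each of the values $0,1,\dots,2^p$ on
$\{0,1\}^{p+1}$. Moreover,
\begin{equation}\label{eq:carry}
 \ell(f_j)=\ell(f_0+\dots+f_{j-1})=2^{j-1}\qquad\text{for }j\in[p].
\end{equation}

\section{The construction}\label{sec:construction}

Fix integers $p\geq3$ and $s\geq0$ with $s^2\leq2^p$, and let $m=p+s-1$. List $p$
powers of two followed by $s$ squares:
\[
 (h_0,\dots,h_m)\coloneqq(2^{p-1},\dots,4,2,1,\ 1,4,9,\dots,s^2).
\]
Each $h_k$ is a value of $\ell$ on $\{0,1\}^{p+1}$. The differences
$a_k\coloneqq h_k-h_{k-1}$ are the first $m$ terms of
$-2^{p-2},\dots,-2,-1,0,3,5,7,\dots$, so $a_1<\dots<a_m$. Define
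\[
 \cP\coloneqq\conv\bigl\{(x,y)\in\{0,1\}^m\times\{0,1\}^{p+1} :
 \ell(y)=h_{|x|}\bigr\}\subseteq\R^{2p+s}.
\]

\begin{theorem}\label{thm:construction}
The polytope $\cP$ is full-dimensional, and the inequalities
\[
 F_\pi(x,y)\coloneqq h_0+\sum_{i=1}^m a_{\pi(i)}x_i-\ell(y)\geq0,
\]
where $\pi$ ranges over the permutations of $[m]$, define $m!$ distinct facets of
$\cP$.
\end{theorem}

\begin{proof}
Any $k$ of the $a_i$ have sum at least $a_1+\dots+a_k=h_k-h_0$, so $F_\pi\geq0$ on
$\cP$. Let $\cH_\pi$ be the hyperplane $F_\pi=0$, and for $0\leq k\leq m$ let $x^k$
be the indicator vector of $\{i:\pi(i)\leq k\}$. The face $\cP\cap\cH_\pi$ contains
every $0/1$ point $(x^k,y)$ with $\ell(y)=h_k$, and there is such a point for each
$k$.

We claim that every affine function $\varphi=c+\alpha\cdot x+\beta\cdot y$ vanishing
on this face is a multiple of $F_\pi$. After adding $\beta_0F_\pi$, we may assume
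that $\beta_0=0$. For $j\in[p]$ we have $h_{p-j}=2^{j-1}$, so by \eqref{eq:carry}
the face contains both $(x^{p-j},f_j)$ and $(x^{p-j},f_0+\dots+f_{j-1})$. Hence
\[
 \beta_j=\beta_0+\dots+\beta_{j-1}\qquad\text{for }j\in[p],
\]
and so $\beta=0$. Now $c+\alpha\cdot x^k=0$ for all $k$. Since $x^0=0$ and the
differences $x^k-x^{k-1}$ are the $m$ unit vectors, we get $\varphi=0$. This proves
the claim.

Thus $\cP\cap\cH_\pi$ affinely spans $\cH_\pi$. These $m!\geq2$ hyperplanes are
distinct, because the $a_i$ are distinct and $y_0$ has coefficient $-1$ in every
$F_\pi$. So $\cP$ is full-dimensional, and each $\cP\cap\cH_\pi$ is a facet.
\end{proof}

It remains to choose the parameters.

\begin{mainagain}
If $n\geq 10$, then $g(n)\geq (n-\lceil 2\log_2 n\rceil-1)!$.
\end{mainagain}

\begin{proof}
Take $p=\min\{\lceil2\log_2n\rceil,\lfloor n/2\rfloor\}$ and $s=n-2p$. Either
$2^p\geq n^2$ or $s\leq1$, so $s^2\leq2^p$. By Theorem~\ref{thm:construction}, $\cP$
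has dimension $n$ and at least $(n-p-1)!$ facets.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

Theorem~\ref{thm:main} and \eqref{eq:upper} determine $\log g(n)$ to within
$O((\log n)^2)$, as noted in \cite[Theorem~4.1]{CF}. The error arises because each
auxiliary coordinate costs a factor of about $n$. Most of this cost can be recovered
by letting one polytope use many weight vectors.

Let $m\geq2$, and let $Y_0,\dots,Y_m\subseteq\{0,1\}^d$ be nonempty. Call a nonzero
vector $b\in\R^d$ \emph{admissible} if, with $h_k\coloneqq\max_{y\in Y_k}b\cdot y$,
\begin{enumerate}
\item[(i)] the differences $a_k=h_k-h_{k-1}$ are strictly increasing, and
\item[(ii)] $b^\perp$ is spanned by the vectors $y-y'$ such that, for some $k$, we
have $y,y'\in Y_k$ and $b\cdot y=b\cdot y'=h_k$.
\end{enumerate}

\begin{proposition}\label{prop:many}
If there are $N\geq1$ pairwise nonproportional admissible vectors, then
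$g(m+d)\geq N\cdot m!$.
\end{proposition}

\begin{proof}
Let $\cQ=\conv\{(x,y):x\in\{0,1\}^m,\ y\in Y_{|x|}\}$, and argue as for
Theorem~\ref{thm:construction}. For admissible $b$, the function
$F=h_0+\sum_i a_{\pi(i)}x_i-b\cdot y$ is nonnegative on $\cQ$ by (i). It vanishes at
$(x^k,y)$ whenever $y\in Y_k$ and $b\cdot y=h_k$. If $c+\alpha\cdot x+\beta\cdot y$
vanishes at these points, then $\beta\in\R b$ by (ii). After adding a multiple of $F$
we have $\beta=0$, and then $c=0$ and $\alpha=0$ as before. So these points affinely
span the hyperplane $F=0$. The $N\cdot m!\geq2$ hyperplanes obtained are distinct, so
$\cQ$ is full-dimensional and they define distinct facets.
\end{proof}

We need the following result of Rudelson and Vershynin
\cite[Theorem~1.2, with $\varepsilon=0$]{RV}. Let $\mu$ be the distribution of the
difference of two independent uniform bits. There is a constant $\rho\in(0,1)$ such
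that, for all large $r$, an $r\times r$ matrix with independent $\mu$-distributed
entries is singular with probability at most $\rho^r$.

\begin{theorem}\label{thm:asymptotics}
As $n\to\infty$, we have $g(n)\geq n!\,e^{-O(\log n\log\log n)}$. Consequently,
\[
 \log g(n)=n\log n-n+O(\log n\log\log n).
\]
\end{theorem}

\begin{proof}
Let $n$ be large, let $r$ be the least integer with $\rho^r\leq1/(2n^2)$, and put
\[
 p=\lceil3\log_2n\rceil+1,\qquad d=2(p+1)+r,\qquad m=n-d,\qquad
 L=\lfloor n/(4p)\rfloor .
\]
The numbers $r$, $p$, and $d$ are all $\Theta(\log n)$.

\smallskip
\emph{Step 1: generic vectors.}
Choose $u_1,\dots,u_L,v_1,\dots,v_L\in\R^r$ with independent entries, those of the
$u_i$ being $\mu$-distributed and those of the $v_i$ being uniform bits. Call an
$(r-1)$-subset $I\subseteq[L]$ \emph{good} if each of the vectors $u_l$ ($l\notin I$)
and $v_l-v_{l'}$ ($l<l'$) completes $(u_i)_{i\in I}$ to a basis. This asks that at
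most $n^2$ matrices of the above kind be nonsingular, so it has probability at least
$1/2$. Fix an outcome in which at least half of the sets $I$ are good.

For good $I$, choose $\gamma_I\in\R^r$ orthogonal to $(u_i)_{i\in I}$ with
$\|\gamma_I\|_\infty=1$. Then
\begin{equation}\label{eq:generic}
 I=\{i:\gamma_I\cdot u_i=0\},\qquad\text{and}\qquad
 \gamma_I\cdot v_1,\dots,\gamma_I\cdot v_L\text{ are distinct}.
\end{equation}

\smallskip
\emph{Step 2: the sets $Y_k$.}
Write $\R^d=\R^{p+1}\oplus\R^{p+1}\oplus\R^r$, with standard bases $(f_j)$, $(f'_j)$,
and $(e_i)$. Define $w\in\R^d$ by $w\cdot(y,y',y'')=\ell(y)+\ell(y')$. Let
$z_0=f_p-f'_p$, and let $z_1,\dots,z_m$ list the vectors
\begin{gather*}
 u_l,\qquad f_0+e_i,\qquad f_0-e_i,\\
 f_j-(f_0+\dots+f_{j-1})-v_l,\qquad f'_j-(f'_0+\dots+f'_{j-1})-v_l,
\end{gather*}
for $l\in[L]$, $i\in[r]$, and $j\in[p]$, followed by zero vectors. There is room for
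them, since $(2p+1)L+2r\leq m$. Write $z_k=z_k^+-z_k^-$, where $z_k^+$ and $z_k^-$
are $0/1$ vectors with disjoint supports. Note that $w\cdot z_k\in\{0,1\}$ and
$0\leq w\cdot z_k^+\leq2^{p-1}$.

For $0\leq k\leq m$ put $H_k=2^{p-1}+nk^2$, so that $2^{p-1}\leq H_k\leq2^p$. For
$k\geq1$, the vector $z_k$ vanishes on one of the first two summands. Choose a $0/1$
vector $t_k$ in that summand with $w\cdot t_k=H_k-w\cdot z_k^+$. For $k=0$ this
equation holds with $t_0=0$. Set
\[
 Y_k\coloneqq\{t_k+z_k^+,\ t_k+z_k^-\}\subseteq\{0,1\}^d .
\]
If $\|b-w\|_1\leq n/4$, then $|b\cdot y-H_k|\leq n/4+1$ for $y\in Y_k$. Hence
$h_{k+1}-2h_k+h_{k-1}\geq2n-4(n/4+1)>0$, which is (i). Also, if $b\cdot z_k=0$, then
both points of $Y_k$ attain $h_k$. Therefore $b$ is admissible whenever
$\|b-w\|_1\leq n/4$ and $b^\perp$ is spanned by some of the $z_k$.

\smallskip
\emph{Step 3: many admissible vectors.}
Choose a good set $I$ and indices $l_j,l'_j\in[L]$ for $j\in[p]$. Consider the
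following equations in $(\beta,\beta',\gamma)\in\R^d$, each of which expresses
orthogonality to some $z_k$:
\begin{equation}\label{eq:system}
\begin{gathered}
 \beta_p=\beta'_p,\qquad \gamma\cdot u_i=0\quad(i\in I),\\
 \beta_j=\sum_{i<j}\beta_i+\gamma\cdot v_{l_j},\qquad
 \beta'_j=\sum_{i<j}\beta'_i+\gamma\cdot v_{l'_j}\quad(j\in[p]).
\end{gathered}
\end{equation}
With $\eta_j=\gamma\cdot v_{l_j}$, the equations for $\beta$ in the second line are
equivalent to
\[
 \beta_j=\tfrac12(\beta_{j+1}+\eta_j-\eta_{j+1})\quad(1\leq j<p),\qquad
 \beta_0=\beta_1-\eta_1,
\]
and likewise for $\beta'$. So the solutions are parametrized by $\beta_p\in\R$ and
$\gamma\in\R\gamma_I$. They form a plane, spanned by $w$ and the solution $E$ with
$\beta_p=0$ and $\gamma=\gamma_I$. For $E$ we have $|\eta_j|\leq r$, so downward
induction gives $|\beta_j|\leq2r$ for $j\geq1$, and then $|\beta_0|\leq3r$. The same
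holds for $\beta'$. Thus $\|E\|_1\leq3rd\leq n/4$.

Choose $\sigma\in\{1,-1\}$ so that $\lambda\coloneqq\sigma-E\cdot f_0$ satisfies
$|\lambda|\geq1$, and let $b=w+E/\lambda$. Then $\|b-w\|_1\leq n/4$ and
$b\cdot f_0=\sigma/\lambda$. Since $\|\gamma_I\|_\infty=1$, we have
$b\cdot e_i=\pm1/\lambda$ for some $i$. So $b$ is orthogonal to one of $f_0\pm e_i$,
while $w$ is orthogonal to neither. Adding this equation to \eqref{eq:system}
reduces the solution space to $\R b$. Hence $b^\perp$ is spanned by some of the
$z_k$, and $b$ is admissible.

\smallskip
\emph{Step 4: counting.}
By \eqref{eq:generic}, the line $\R b$ determines $I$. By \eqref{eq:generic} and
\eqref{eq:system}, it then determines every $l_j$ and $l'_j$. So
Proposition~\ref{prop:many} applies with
\[
 N\geq\frac12\binom{L}{r-1}L^{2p}\geq\frac12\Bigl(\frac Lr\Bigr)^{d-3}.
\]
Since $n!/m!\leq n^d$ and $nr/L=O((\log n)^2)$, we obtain
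\[
 \frac{n!}{g(n)}\leq2n^3\Bigl(\frac{nr}{L}\Bigr)^{d-3}=e^{O(\log n\log\log n)}.
\]
The formula for $\log g(n)$ now follows from \eqref{eq:upper} and Stirling's formula.
\end{proof}

\section{Final remarks}

The facets found in \cite{CF} are simplices, and this can be arranged in
Section~\ref{sec:construction} too. For $|x|=p-j$ with $j\in[p]$, keep only the two
vectors $y$ in \eqref{eq:carry}. For each other value of $|x|$, keep a single $y$.
The proof is unchanged, and each of the $m!$ facets now has exactly $2p+s=n$ vertices.

We used squares only for ease of reading. Replacing $i^2$ by $1+\binom i2$ makes the
differences $\dots,-2,-1,0,1,2,\dots$ and keeps the last $s$ heights below $n^2/2$.
One may then take $p=\min\{\lceil2\log_2n\rceil-1,\lfloor n/2\rfloor\}$, and the same
proof gives $g(n)\geq(n-\lceil2\log_2n\rceil)!$ for all $n\geq10$.

Finally, let $D(n)=\log(n!/g(n))$. Castillo and Ferroni conjectured that
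$D(n)/(\log n)^2$ tends to a positive constant \cite[Conjecture~5.1]{CF}. By
\eqref{eq:upper} and Theorem~\ref{thm:asymptotics},
\[
 2\log n-O(1)\leq D(n)\leq O(\log n\log\log n),
\]
so the limit is in fact zero. We do not know whether $D(n)=O(\log n)$, that is,
whether $g(n)\geq(n-c)!$ for some fixed integer $c$ and all large $n$.

\end{document}
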